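# The sets on which Fourier series of continuous functions can be universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller showed that the Fourier partial sums of a generic continuous function are pointwise universal on any given countable set, and uniformly universal on a generic compact set. He asked which sets have these properties. We give necessary and sufficient conditions, for $C(\mathbb T)$ and for the disc algebra. For the disc algebra they are geometric: for example, a compact set admits uniform universality exactly when its distance set has gaps $(r,Rr)$ near $0$ with $R$ arbitrarily large. For both spaces we also characterize the measures that admit almost everywhere universality. Universal sets can have Hausdorff dimension one. The results answer three problems of Papachristodoulos and Papadimitrakis.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with distance $|s-t|$. We write $|\Omega|$ for Lebesgue measure, $\|\cdot\|$ for the supremum norm, and $s_nf$ for the $n$-th Fourier partial sum. The disc algebra is
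$$A=\{f\in C(\mathbb T):\hat f(k)=0\text{ for }k<0\}.$$
Throughout, $X$ is $C(\mathbb T)$ or $A$, and "quasi all" means all elements of a residual set.

We consider three modes of convergence, each with its class of *targets*:

- uniform convergence on a nonempty compact set $E$, with targets $C(E)$;
- pointwise convergence on an arbitrary nonempty set $E$, with targets the functions of Baire class one on $E$;
- $\mu$-a.e. convergence for a Borel probability measure $\mu$, with targets all complex Borel functions.

A function $f$ is *universal* in a given mode if every target is the limit of a subsequence of $(s_nf)$. We call $E$ *uniformly* (or *pointwise*) *universal for $X$* if some $f\in X$ is universal on $E$ in that mode.

### Previous results

Müller [M] proved that quasi all $f\in C(\mathbb T)$ are pointwise universal on a given countable set, and uniformly universal on quasi all compact sets. He observed that universal sets have Lebesgue measure zero, and asked which sets are universal in these two modes. Herzog and Kunstmann [HK] extended his theorems to $A$. Bernal-González, Jung and Müller [BJM] showed that uniformly universal sets for $A$ must be small in the sense of porosity.

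Papachristodoulos and Papadimitrakis [PP] gave explicit constructions for countable sets. Using Rogosinski's formula, and building on [KNP], they showed that the middle-thirds Cantor set is not uniformly universal for $C(\mathbb T)$, and that $\{0\}\cup\{1/n:n\ge1\}$ is not uniformly universal for $A$. They posed three problems.

- **I.** Construct a perfect set and a function in $A$ that is uniformly universal on it.
- **II.** Study pointwise universality on uncountable null sets.
- **III.** Does positive Hausdorff dimension rule out universality?

To my knowledge, no necessary and sufficient condition was known in any of the three modes.

### New results

Let $a_I$ be the mean of $a$ over an arc $I$, where $I=\mathbb T$ is allowed. The BMO seminorm and norm are
$$[a]=\sup_I\frac1{|I|}\int_I|a-a_I|,\qquad \|a\|_*=|a_{\mathbb T}|+[a].$$
A sequence $(n_j,a_j)$ of positive integers and Lipschitz functions $a_j:\mathbb T\to\mathbb C$ is *admissible* if
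$$n_j\to\infty,\qquad \|a_j\|_*+\operatorname{Lip}(a_j)/n_j\to0 .$$

**Theorem 1.** *Fix $X$ and one of the three modes. The following are equivalent.*

*(a) Some $f\in X$ is universal.*

*(b) Quasi all $f\in X$ are universal.*

*(c) For some $f\in X$, a subsequence of $(s_nf)$ converges to $f+1$ in the given mode.*

*(d) There is an admissible sequence such that, in the given mode,*
$$a_j(t)e^{in_jt}\to1\ \text{ if }X=A,\qquad \operatorname{Re}\big(a_j(t)e^{in_jt}\big)\to1\ \text{ if }X=C(\mathbb T).$$

The next three theorems replace (d) by geometric conditions. Call a compact set $K$ a *gap set* if for every $R>1$ there are arbitrarily small $r>0$ such that no two points of $K$ have distance in $(r,Rr)$.

**Theorem 2.** *A compact set $E$ is uniformly universal for $A$ if and only if it is a gap set.*

*More precisely, for any compact $E$ let $\mathcal G(E)$ consist of those $h\in C(E)$ for which $\{|h|\ge\delta\}$ is a gap set for every $\delta>0$. For every $f\in A$, all uniform limits on $E$ of subsequences of $(s_nf)$ lie in $f+\mathcal G(E)$. For quasi all $f\in A$, every element of $f+\mathcal G(E)$ is such a limit.*

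A set is *$\rho$-separated* if distinct points have distance at least $\rho$. For a function $\alpha$ on a finite set $F\subset\mathbb T$, put
$$\omega_n(\alpha;F)=\sup_{|I|\ge1/n}\ \frac1{(n|I|)^2}\sum_{x,y\in F\cap I}|\alpha(x)-\alpha(y)|,$$
where $I$ ranges over arcs.

**Theorem 3.** *A set $E\subset\mathbb T$ is pointwise universal for $A$ if and only if there are integers $n_j\to\infty$ and $1/n_j$-separated sets $F_j\subset\mathbb T$ such that*
$$\omega_{n_j}(e^{in_jx};F_j)\to0\qquad\text{and}\qquad n_j\operatorname{dist}(t,F_j)\to0\ \text{ for each }t\in E.\tag{1}$$

The first condition says that, in every arc, $F_j$ is either sparse or mostly close to one translate of $(2\pi/n_j)\mathbb Z$. Thus (1) holds for every set $\{t:e^{in_jt}\to1\}$ with $n_j\to\infty$. By Lemma 5 it also holds for every increasing countable union of gap sets. On all these sets, Theorem 1 shows that quasi all $f\in C(\mathbb T)$ are pointwise universal. Müller's pointwise theorem is the case of an increasing union of finite sets.

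Let $B(t,r)$ denote the closed arc with centre $t$ and radius $r$.

**Theorem 4.** *For a Borel probability measure $\mu$ on $\mathbb T$, the following are equivalent.*

*(a) Some $f\in C(\mathbb T)$ is $\mu$-a.e. universal.*

*(b) Quasi all $f\in A$ are $\mu$-a.e. universal.*

*(c) For every $\varepsilon>0$ there is a gap set $K$ with $\mu(K)>1-\varepsilon$.*

*(d) For every $R>1$,*
$$\limsup_{r\to0}\int\frac{\mu(B(t,r))}{\mu(B(t,Rr))}\,d\mu(t)=1.$$

An Ahlfors regular measure of positive dimension fails (d). By Theorem 1(c), its support is then not pointwise universal for $C(\mathbb T)$. In particular the middle-thirds Cantor set is not even pointwise universal.

**Theorem 5.**

*(a) For every Hausdorff gauge $\varphi$ with $\varphi(r)/r\to\infty$ as $r\to0$, some gap set has infinite $\mathcal H^\varphi$-measure.*

*(b) The function $f\in A$ defined by (5) below is uniformly universal on an explicit perfect set of Hausdorff dimension one.*

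*(c) Some pointwise universal set for $A$ cannot be covered by countably many uniformly universal sets for $C(\mathbb T)$.*

*(d) There is a countable compact set that is uniformly universal for $C(\mathbb T)$ but not for $A$. Its image under a suitable bi-Lipschitz homeomorphism of $\mathbb T$ is not uniformly universal for $C(\mathbb T)$.*

Theorems 1 and 3 answer Problem II. Theorem 5(b) solves Problem I and answers Problem III in the negative.

For $C(\mathbb T)$ in the uniform and pointwise modes, our characterization is the analytic condition of Theorem 1(d). Theorem 5(d) shows that in the uniform mode no bi-Lipschitz invariant condition can replace it.

### Classical tools

The letter $C$ denotes absolute constants. Let $P$ be the projection onto frequencies $\le0$, and $M$ the uncentred Hardy–Littlewood maximal operator on $\mathbb T$. We use two facts.

- **(F)** $\|Pv\|_*\le C\|v\|_\infty$. Conversely, every $a\in\mathrm{BMO}$ can be written as $a=u+Pv$ with $\|u\|_\infty+\|v\|_\infty\le C\|a\|_*$. This is Fefferman's theorem [G, Ch. VI], with the conjugate function expressed through $P$.
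- **(CR)** $[\log M\phi]\le C$ for every nonzero $\phi\in L^1(\mathbb T)$. This is due to Coifman and Rochberg [CR].

## 2. Proof of Theorem 1

Let $\sigma_nf=\sum_{|k|<n}(1-|k|/n)\hat f(k)e^{ikt}$. The first lemma is a form of Rogosinski's formula, supplemented by a BMO bound.

**Lemma 1.** *For $f\in C(\mathbb T)$ put*
$$a_n(t)=\sum_{k=0}^n\frac kn\hat f(k)e^{i(k-n)t}.$$
*Then $(n,a_n)$ is admissible. Uniformly on $\mathbb T$,*
$$s_nf-f=a_ne^{int}+o(1)\ \text{ if }f\in A,\qquad s_nf-f=2\operatorname{Re}(a_ne^{int})+o(1)\ \text{ if }f\text{ is real}.$$

*Proof.* Both formulas are exact when $s_nf-f$ is replaced by $s_nf-\sigma_nf$, and $\sigma_nf\to f$ uniformly.

Since $a_n=P\sigma_n(e^{-int}f)$, (F) gives $\|a_n\|_*\le C\|f\|$. Also
$$a_n'=-ine^{-int}(W_n*f),\qquad W_n(t)=\sum_{k=0}^n\frac kn\Big(1-\frac kn\Big)e^{ikt}.$$
Two summations by parts give $|W_n(t)|\le C\min(n,1/(nt^2))$ for $|t|\le\pi$, so $\|W_n\|_1\le C$. Hence
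$$\|a_n\|_*+\|a_n'\|/n\le C\|f\|.$$
The left side is $O(1/n)$ when $f$ is a trigonometric polynomial. By density it tends to $0$ for every $f$. ∎

The converse uses the frequency shift familiar from the divergence examples of Fejér and of Kahane–Katznelson.

**Lemma 2.** *For every Lipschitz function $a$ and every $n\ge1$ there is $g\in A$ with*
$$\|g\|+\|s_ng-ae^{int}\|\le C\big(\|a\|_*+\operatorname{Lip}(a)/n\big).$$

*Proof.* Write $a=u+Pv$ as in (F). Let $J_n$ be a Jackson kernel of degree at most $n$. It is nonnegative, has mean one, and satisfies $\|J_n*a-a\|\le C\operatorname{Lip}(a)/n$.

The function $g=e^{int}(J_n*v)$ has spectrum in $[0,2n]$, and $\|g\|\le\|v\|_\infty$. Moreover
$$s_ng=e^{int}P(J_n*v)=e^{int}(J_n*a-J_n*u),$$
and $\|J_n*u\|\le\|u\|_\infty$. ∎

Let $\mathcal Q$ be the countable set of trigonometric polynomials with coefficients in $\mathbb Q+i\mathbb Q$.

**Lemma 3.** *Let $g_j\in X$, $\|g_j\|\to0$, $n_j\to\infty$, and $e_j=s_{n_j}g_j$. Then quasi all $f\in X$ satisfy*
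$$\liminf_{j\to\infty}\|s_{n_j}f-f-qe_j\|=0\quad\text{for every }q\in\mathcal Q.$$

*Proof.* Fix $m\ge1$ and $q\in\mathcal Q$ of degree at most $d$. By Baire's theorem it suffices to show that the open set
$$U=\bigcup_{j\ge m}\{f\in X:\|s_{n_j}f-f-qe_j\|<1/m\}$$
is dense.

Put $w_j=q\,(g_j-s_dg_j)$. Then $w_j\in X$, and both $s_dg_j$ and $w_j$ tend uniformly to $0$. For any continuous $w$, the difference $s_n(e^{ikt}w)-e^{ikt}s_nw$ has at most $2|k|$ terms, each bounded by $\|w\|$. It follows that $\|s_{n_j}w_j-qe_j\|\to0$.

So for each trigonometric polynomial $p\in X$ we have $p+w_j\in U$ for large $j$, and $p+w_j\to p$. ∎

In each mode, every target is a limit of a sequence from $\mathcal Q$. This is standard in the uniform and a.e. modes.

For the pointwise mode, let $h_m\to h$ on $E$, with $h_m$ continuous on $E$. For each $k$ take a finite continuous partition of unity $(\psi_U)$ on $\mathbb T$, subordinate to arcs $U$ of length $1/k$. If $U$ meets $E$, choose $t_U\in E\cap U$. Let $m(U)$ be the largest $m\le k$ for which $h_m$ oscillates by at most $1/m$ on $E\cap U$, or $1$ if there is none. For fixed $t\in E$, continuity of each $h_m$ at $t$ gives $\min_{U\ni t}m(U)\to\infty$ as $k\to\infty$. Hence the continuous functions $\sum_Uh_{m(U)}(t_U)\psi_U$ tend to $h$ on $E$. Now approximate them uniformly by elements of $\mathcal Q$.

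*Proof of Theorem 1.* The implications (b)⇒(a)⇒(c) are immediate. Lemma 1 gives (c)⇒(d); when $X=C(\mathbb T)$, apply it to $\operatorname{Re}f$.

Assume (d). Lemma 2 gives $g_j\in X$ with $\|g_j\|\to0$ and $e_j=s_{n_j}g_j\to1$ in the given mode; when $X=C(\mathbb T)$, take real parts. Let $f$ be as in Lemma 3, and let $h$ be a target. Choose $q_m\in\mathcal Q$ tending to $h-f$ in the given mode. Then choose $j_m$, with $j_m$ and $n_{j_m}$ strictly increasing, such that
$$\|s_{n_{j_m}}f-f-q_me_{j_m}\|<1/m.$$
Since $q_me_{j_m}\to h-f$ in the given mode, $s_{n_{j_m}}f\to h$. This proves (b). ∎

## 3. Interpolation with small BMO norm

The next lemma is a variant of Wolff's restriction theorem. Its core is the standard argument by Rubio de Francia's iteration and (CR); see [GR, Ch. IV] and [KM]. We give the proof because we need uniform constants.

**Lemma 4.** *Let $n_j\to\infty$, let $F_j$ be $1/n_j$-separated, and let $\alpha_j:F_j\to\mathbb C$ satisfy $|\alpha_j|\le2$. Suppose that*
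$$\#F_j/n_j\to0\qquad\text{and}\qquad\omega_{n_j}(\alpha_j;F_j)\to0.$$
*Then there is an admissible sequence $(n_j,a_j)$ with $\|a_j\|\le3$ and $\sup_{F_j}|a_j-\alpha_j|\to0$.*

*Proof.* It suffices to treat real $\alpha_j$ and obtain real $a_j$ with $\|a_j\|\le2$. Drop the index $j$ and put $\eta=\omega_n(\alpha;F)+\#F/n$. If $F$ is empty or $\eta\ge1$, take $a=0$. Otherwise set $\lambda=\frac14\log(1/\eta)$, which tends to infinity with $j$.

*Step 1: a weight.* Let $\Omega$ be the union of the open arcs of length $1/(2n)$ centred at the points of $F$. Then $|\Omega|\le\eta$. Extend $\alpha$ to be constant on each of these arcs. For every arc $I$,
$$\iint_{(I\cap\Omega)^2}|\alpha(x)-\alpha(y)|\,dx\,dy\le\eta|I|^2 .$$
Indeed, the integral vanishes unless $I$ meets two components of $\Omega$. In that case $|I|\ge1/(2n)$, and the concentric arc $I'$ of length $\min(2|I|,2\pi)$ contains the centres of all components that meet $I$. The integral is then at most $(2n)^{-2}(n|I'|)^2\eta\le\eta|I|^2$.

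Put $v=e^{\lambda\alpha}$ on $\Omega$. By convexity, $e^{\lambda z}\le1+e^{4\lambda}|z|$ for $|z|\le4$. Therefore
$$\int_{I\cap\Omega}v\ \int_{I\cap\Omega}v^{-1}\le2|I|^2.\tag{2}$$

*Step 2: a maximal inequality.* Extend functions $\phi$ on $\Omega$ by zero. If $|I|^{-1}\int_I|\phi|>\tau$, then Cauchy–Schwarz and (2) give
$$\int_{I\cap\Omega}v\le2\tau^{-2}\int_{I\cap\Omega}|\phi|^2v.$$
Every finite family of arcs has a subfamily with the same union and overlap at most two. So $M$ is of weak type $(2,2)$ on $(\Omega,v\,dx)$, with an absolute constant. The same holds for $v^{-1}$.

By Marcinkiewicz interpolation with $L^\infty$, $M$ is bounded on $L^3(\Omega,v^{\pm1}dx)$. Hence the sublinear operator
$$T\phi=v^{-1/3}M(v^{1/3}\phi)+v^{1/3}M(v^{-1/3}\phi)$$
is bounded on $L^3(\Omega,dx)$ by an absolute constant $B$.

*Step 3: extension.* Let $u=\sum_{k\ge0}(2B)^{-k}T^k1$. Then $u\in L^3(\Omega)$, $u\ge1$ and $Tu\le2Bu$. The functions $u_\pm=v^{\pm1/3}u$ therefore satisfy
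$$u_\pm\le Mu_\pm\le2Bu_\pm\quad\text{a.e. on }\Omega.$$
Define on $\mathbb T$
$$b_0=\frac3{2\lambda}\log\frac{Mu_+}{Mu_-}.$$
Since $\log(u_+/u_-)=2\lambda\alpha/3$, we have $|b_0-\alpha|\le C/\lambda$ a.e. on $\Omega$. By (CR), $[b_0]\le C/\lambda$.

*Step 4: cutting off and smoothing.* Let $\chi=\max(0,1+\lambda^{-1}\log M1_\Omega)$. Then $0\le\chi\le1$, $\chi=1$ on $\Omega$, and $[\chi]\le C/\lambda$ by (CR). The weak $(1,1)$ inequality gives
$$|\{\chi>0\}|\le Ce^\lambda|\Omega|\le C\eta^{3/4}.$$
Put $b=\max(-2\chi,\min(b_0,2\chi))$. This is a Lipschitz function of $(b_0,\chi)$, so $[b]\le C/\lambda$. Since $|b|\le2\chi$, we get $\|b\|_*\to0$. Since $|\alpha|\le2$, we still have $|b-\alpha|\le C/\lambda$ a.e. on $\Omega$.

Fix a smooth $\psi\ge0$ of integral one, supported in $(-\frac14,\frac14)$, and let
$$a(t)=\int b(t-y)\,n\psi(ny)\,dy.$$
Then $\|a\|\le2$, $\|a\|_*\le\|b\|_*$, and $|a-\alpha|\le C/\lambda$ on $F$. Finally, $\int\psi'=0$ allows us to subtract a local mean of $b$ in the formula for $a'$. This gives $\|a'\|\le Cn[b]=o(n)$. ∎

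**Lemma 5.** *Let $K_1,K_2,\dots$ be gap sets. There are $n_j\to\infty$ and $1/n_j$-separated sets $F_j$ with*
$$\omega_{n_j}(e^{in_jx};F_j)\to0,\qquad \sup_{t\in K_j}n_j\operatorname{dist}(t,F_j)\to0.$$
*There is also an admissible sequence $(n_j,a_j)$ with $\|a_j\|\le3$ and $\sup_{K_j}|a_je^{in_jt}-1|\to0$.*

*Proof.* We may assume that each $K_j$ is nonempty. Choose $r_j<j^{-3}$ such that $K_j$ has no distance in $(r_j,\rho_j)$, where $\rho_j=j^2r_j$. Put $n_j=\lceil1/(jr_j)\rceil$. Then $n_jr_j\to0$ and $n_j\rho_j\ge j$.

Let $F_j$ be a maximal $\rho_j$-separated subset of $K_j$. Each point of $K_j$ is at distance less than $\rho_j$ from $F_j$, hence at distance at most $r_j$.

We have $\#F_j/n_j\le2\pi/j$. An arc $I$ that contains at least two points of $F_j$ contains at most $2|I|/\rho_j$ of them. Thus $\omega_{n_j}(e^{\pm in_jx};F_j)\le8/j^2$.

Apply Lemma 4 with $\alpha_j(x)=e^{-in_jx}$. The function $a_je^{in_jt}$ is $1+o(1)$ on $F_j$ and has Lipschitz constant $O(n_j)$. So it is $1+o(1)$ on $K_j$. ∎

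## 4. Proofs of Theorems 2 and 3

For an admissible sequence we write $G_j(t)=a_j(t)e^{in_jt}$.

*Proof of Theorem 2.* We have $\mathcal G(E)=C(E)$ if $E$ is a gap set, and $1\notin\mathcal G(E)$ otherwise. So it suffices to prove the more precise statement.

Suppose that $f\in A$ and $s_{n_j}f\to f+h$ uniformly on $E$. Lemma 1 gives an admissible sequence with $G_j\to h$ uniformly on $E$. Fix $\delta>0$ and $R>1$. If $j$ is large and $s,t\in\{|h|\ge\delta\}$ satisfy $1/(Rn_j)<|s-t|<1/n_j$, then
$$\frac{\delta}{\pi R}\le|a_j(t)|\,|e^{in_js}-e^{in_jt}|\le|G_j(s)-G_j(t)|+\frac{\operatorname{Lip}(a_j)}{n_j}.$$
The right side tends to $0$ uniformly over such pairs, because $h$ is uniformly continuous. So there are no such pairs for large $j$, and $h\in\mathcal G(E)$.

Conversely, fix $h\in\mathcal G(E)$. Apply Lemma 5 to $K_j=\{|h|\ge1/j\}$, and then Lemma 2. We obtain $g_j\in A$ with $\|g_j\|\to0$, such that the functions $e_j=s_{n_j}g_j$ are uniformly bounded and $he_j\to h$ uniformly on $E$.

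Take $q_m\in\mathcal Q$ with $q_m\to h$ uniformly on $E$. Then $q_me_{j_m}\to h$ uniformly on $E$ whenever $j_m\to\infty$. By Lemma 3, $f+h$ is a subsequential limit for quasi all $f\in A$. The set $\mathcal G(E)$ is separable, and the set of subsequential limits of $(s_nf)$ in $C(E)$ is closed. Hence one residual set works for all $h\in\mathcal G(E)$. ∎

*Proof of Theorem 3.* **Sufficiency.** Assume (1). The compact sets
$$K_m=\{t:n_j\operatorname{dist}(t,F_j)\le\tfrac14\text{ for all }j\ge m\}$$
increase and cover $E$. If $t\in K_m$ and $j\ge m$, the separation of $F_j$ shows that $B(t,1/n_j)$ contains an open arc of length $1/(2n_j)$ disjoint from $K_m$. By Lebesgue's density theorem, $|K_m|=0$.

Let $F_{j,m}=\{x\in F_j:\operatorname{dist}(x,K_m)\le1/n_j\}$. The number $\#F_{j,m}/n_j$ is at most the measure of the $2/n_j$-neighbourhood of $K_m$, so it tends to $0$ for fixed $m$. Choose $m(j)\to\infty$ so slowly that $\#F_{j,m(j)}/n_j\to0$.

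Replacing $F_j$ by $F_{j,m(j)}$ preserves (1). Indeed, $\omega_{n_j}$ does not increase, and for each $t\in E$ a nearest point of $F_j$ is retained for large $j$.

Now apply Lemma 4 with $\alpha_j(x)=e^{-in_jx}$. Then $G_j=1+o(1)$ on $F_j$ and $\operatorname{Lip}(G_j)=O(n_j)$. Hence $G_j\to1$ pointwise on $E$, and Theorem 1 applies.

**Necessity.** Take an admissible sequence with $G_j\to1$ on $E$, and put
$$F_j=\{x:G_j(x)\text{ is real and }G_j(x)\ge\tfrac12\}.$$
On $F_j$ we have $|a_j|\ge\frac12$ and $e^{-in_jx}=a_j(x)/|a_j(x)|$. Consequently
$$|e^{in_jx}-e^{in_jy}|\le4|a_j(x)-a_j(y)|\qquad(x,y\in F_j).\tag{3}$$
If $0<|x-y|<1/n_j$, the left side is at least $\frac2\pi n_j|x-y|$. Since $\operatorname{Lip}(a_j)=o(n_j)$, the set $F_j$ is $1/n_j$-separated for large $j$.

Fix such a $j$ and drop the index. Let $|I|\ge1/n$, and let $I'$ be the concentric arc of length $\min(2|I|,2\pi)$. The open arcs of length $1/n$ centred at the points of $F\cap I$ are disjoint and lie in $I'$. Thus $\#(F\cap I)\le2n|I|$. Averaging over these arcs gives
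$$\sum_{x\in F\cap I}|a(x)-a_{I'}|\le2n|I|\big([a]+\operatorname{Lip}(a)/n\big).$$
With (3), this yields $\omega_n(e^{inx};F)\le32\big([a]+\operatorname{Lip}(a)/n\big)\to0$.

Finally, let $t\in E$ and $0<\delta<1$. We have $G_j(t+\theta/n_j)\to e^{i\theta}$ uniformly for $|\theta|\le\delta$. Since $\cos1>\frac12$, for large $j$ we have $\operatorname{Re}G_j>\frac12$ on $B(t,\delta/n_j)$, and $\operatorname{Im}G_j$ changes sign on this arc. So the arc meets $F_j$. This proves (1). ∎

## 5. Proof of Theorem 4

**Lemma 6.** *Let $E$ be uniformly universal for $C(\mathbb T)$. For every $L>1$ there are arbitrarily small $r>0$ such that no three points of $E$ have all their mutual distances in $[r,Lr]$.*

*Proof.* Take an admissible sequence with $\operatorname{Re}G_j\to1$ uniformly on $E$. We show that $r=1/(Ln_j)$ works for large $j$.

Otherwise, along a subsequence, there are triples $t_{j,1},t_{j,2},t_{j,3}\in E$ with mutual distances in $[1/(Ln_j),1/n_j]$. We may assume that the points $\zeta_{j,k}=e^{in_jt_{j,k}}$ converge as $j\to\infty$. Their limits are three distinct points of the unit circle, so they are not collinear. Hence there are bounded real numbers $c_{j,k}$ with
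$$\sum_kc_{j,k}=1,\qquad\sum_kc_{j,k}\zeta_{j,k}=0.$$
Since $\operatorname{Lip}(a_j)=o(n_j)$, we have $\operatorname{Re}\big(a_j(t_{j,1})\zeta_{j,k}\big)\to1$ for each $k$. Multiplying by $c_{j,k}$ and summing gives $0=1+o(1)$, a contradiction. ∎

*Proof of Theorem 4.* The implication (b)⇒(a) is trivial.

**(a)⇒(c).** By Theorem 1 and Egorov's theorem, there is a compact set $E$ with $\mu(E)>1-\varepsilon/2$ that is uniformly universal for $C(\mathbb T)$.

For an integer $R\ge2$, choose an integer $N>2^R/\varepsilon$ and put $L=R^{2N}$. Take $r$ as in Lemma 6 with $Lr<1/R$. For $0\le k<N$ consider the relatively open sets
$$U_k=\{t\in E:\ R^{2k}r<|s-t|<R^{2k+1}r\text{ for some }s\in E\}.$$
They are pairwise disjoint. Indeed, suppose that $t\in U_k\cap U_l$ with $k<l$, and let $s,s'$ be the corresponding points. Then $|s'-t|>2|s-t|$, so all mutual distances of $s,s',t$ lie in $[r,Lr]$, which is excluded.

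Hence one of these sets, call it $V_R$, has measure at most $1/N<\varepsilon2^{-R}$. The compact set $K=E\setminus\bigcup_{R\ge2}V_R$ has measure greater than $1-\varepsilon$. For every integer $R\ge2$ its distances omit an interval $(\rho,R\rho)\subset(0,1/R)$. So $K$ is a gap set.

**(c)⇒(b).** Apply Lemma 5 to gap sets $K_j$ with $\mu(K_j)>1-2^{-j}$. By Borel–Cantelli, $G_j\to1$ $\mu$-a.e. Now use Theorem 1.

**(c)⇒(d).** Let $K$ be a gap set with $\mu(K)>1-\varepsilon$. There are arbitrarily small $r$ such that $K$ has no distance in $(r,\rho]$, where $\rho=Rr$. For $t\in K$ the set $B(t,\rho)\setminus B(t,r)$ misses $K$. Fubini's theorem gives
$$\int\Big(1-\frac{\mu(B(t,r))}{\mu(B(t,\rho))}\Big)d\mu(t)\le\varepsilon+\int_{\mathbb T\setminus K}\int_{B(s,\rho)}\frac{d\mu(t)}{\mu(B(t,\rho))}\,d\mu(s).$$
Each half of $B(s,\rho)$ is contained in $B(t,\rho)$ for every $t$ in that half. So the inner integral is at most $2$, and the right side is at most $3\varepsilon$.

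**(d)⇒(c).** For each integer $R\ge4$, Markov's inequality gives $r<R^{-2}$ such that
$$Y_R=\{t:\mu(B(t,r))>\tfrac12\mu(B(t,Rr))\}$$
has measure greater than $1-\varepsilon2^{-R}$.

Suppose that $s,t\in Y_R$ and $2r<|s-t|<(R-1)r$. Then $B(s,r)$ and $B(t,r)$ are disjoint subsets of $B(t,Rr)$, so $\mu(B(s,r))<\mu(B(t,r))$. The reverse strict inequality follows by symmetry, a contradiction.

Thus every compact subset of $\bigcap_RY_R$ is a gap set. By regularity, one of them has measure greater than $1-\varepsilon$. ∎

## 6. Proof of Theorem 5

**(a)** For $S\subset\mathbb N$ let
$$K_S=\Big\{2\pi\sum_{k\in\mathbb N\setminus S}\epsilon_k2^{-k}:\epsilon_k\in\{0,1\}\Big\}.$$
If $S\supset\{p+1,\dots,p+m\}$, then $K_S\subset2\pi2^{-p}\mathbb Z+[0,2\pi2^{-p-m}]$. So $K_S$ is a gap set whenever $S$ contains arbitrarily long blocks of consecutive integers.

Let $\nu$ be the measure on $K_S$ given by independent fair digits, and put $\kappa(k)=\#(S\cap[1,k])$. Then
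$$\nu(I)\le3\cdot2^{\kappa(k)-k}\le2^{\kappa(k)}|I|\qquad\text{if }\pi2^{-k}<|I|\le2\pi2^{-k}.\tag{4}$$
By placing the blocks far apart, we can make $\kappa(k)$ tend to infinity so slowly that $\nu(I)=o(\varphi(|I|))$ uniformly as $|I|\to0$. The mass distribution principle then gives $\mathcal H^\varphi(K_S)=\infty$.

**(b)** Take $S=\bigcup_{j\ge2}\{j^5+1,\dots,j^5+2j^3\}$. Then $\kappa(k)=o(k)$. So $K_S$ is perfect, and it has Hausdorff dimension one by (4).

We use the Fejér polynomials
$$\Phi_m(x)=\Big(\sum_{k=1}^m\frac1k\Big)^{-1}\sum_{k=1}^m\frac{e^{i(2m-k)x}-e^{i(2m+k)x}}k .$$
The sums $\sum_{k\le m}k^{-1}\sin kx$ are uniformly bounded, so $\|\Phi_m\|\le C/\log m$. The polynomial $\Psi_m=s_{2m}\Phi_m$ has nonnegative coefficients with sum one, so $|\Psi_m(x)-1|\le2m|x|$.

Let $(q_j)_{j\ge2}$ list each element of $\mathcal Q$ infinitely often, with zeros inserted so that $\deg q_j\le j$ and $\|q_j\|\le j$. Put $N_j=2^{j^5}$, $m_j=2^{j^3}$, and
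$$f(t)=\sum_{j\ge2}q_j(t)\,\Phi_{m_j}(N_jt).\tag{5}$$
The $j$-th term has norm $O(j^{-2})$ and spectrum in $[m_jN_j-j,\,3m_jN_j+j]$. These intervals are positive, disjoint and increasing. Hence $f\in A$ and, since $j<N_j$,
$$s_{2m_jN_j}f(t)=f(t)+q_j(t)\Psi_{m_j}(N_jt)+O(1/j).$$
For $t\in K_S$ we have $N_jt\in[0,2\pi m_j^{-2}]$ modulo $2\pi$, so $|\Psi_{m_j}(N_jt)-1|\le4\pi/m_j$. Thus $s_{2m_jN_j}f-f-q_j\to0$ uniformly on $K_S$, and $f$ is uniformly universal there.

**(c)** The group $H=\{t:e^{ij!t}\to1\}$ is pointwise universal for $A$ by Theorem 3. It is complete in the metric $D(s,t)=\sup_{j\ge1}|e^{ij!s}-e^{ij!t}|$, whose topology is finer than the usual one.

Suppose that countably many compact sets cover $H$. By Baire's theorem one of them, $E$, contains a closed $D$-ball, with centre $t_0$ and radius $\delta>0$, say. Then $E$ contains $t_0$, $t_0+u$ and $t_0+2u$ whenever
$$u=\frac{2\pi k}{(j+1)!},\qquad k\in\mathbb N,\quad 1\le k\le\frac{\delta(j+1)}{4\pi}.$$
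Near $0$, consecutive numbers $u$ of this form have ratios bounded by a constant $L_0=L_0(\delta)$. So for every small $r$, the set $E$ contains a triple with mutual distances in $[r,2L_0r]$. By Lemma 6, $E$ is not uniformly universal for $C(\mathbb T)$.

**(d)** Let $d_k=e^{-\sqrt k}$, and let $d_k'$ be the number of the form $2\pi3^{-p}$, $p\in\mathbb Z$, in $(d_k/3,d_k]$. Put
$$\delta_j=e^{-2^j},\qquad \ell_k=3\delta_j\ \ (4^j\le k<4^{j+1}),\qquad x_k=\sum_{m\ge k}\ell_m.$$
Note that $d_k\le\ell_k/3$. Fix $k_0$ with $x_{k_0}<1$, and define
$$E=\{0\}\cup\{x_k,\ x_k-d_k:k\ge k_0\},\qquad E'=\{0\}\cup\{x_k,\ x_k-d'_k:k\ge k_0\}.$$
Consider the map that fixes each $x_k$ and every point outside $(0,x_{k_0})$, sends $x_k-d_k$ to $x_k-d_k'$, and is linear in between. Its slopes lie in $[\frac13,\frac32]$, so it is a bi-Lipschitz homeomorphism taking $E$ to $E'$.

The distances in $E'$ include $2\pi3^{-p}$ for all large $p$. By Theorem 2, $E'$ is not uniformly universal for $A$.

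*The set $E'$ is uniformly universal for $C(\mathbb T)$.* For large $j$, let $n=n_j$ be a power of $3$ within a factor $3$ of $\delta_j^{-3/2}$. Then $n\delta_j\to\infty$, while $x_{4^{j+1}}=O(4^j\delta_j^2)=o(1/n)$.

Each number $\theta_k=nd_k'$ lies in $2\pi\mathbb Z$ or in $(0,2\pi/3]$. Therefore
$$\beta_k=e^{-inx_k}\big(1+i\tan(\theta_k/2)\big)$$
satisfies $|\beta_k|\le2$. Also $\operatorname{Re}(\beta_ke^{int})=1$ at both $t=x_k$ and $t=x_k-d_k'$.

Let $F_j$ consist of $0$, the points $x_k$ with $k_0\le k<4^{j+1}$, and those of their partners $x_k-d_k'$ for which $d_k'\ge1/n$. Put $\alpha_j(0)=1$, and $\alpha_j=\beta_k$ at $x_k$ and at its partner if present.

The set $F_j$ is $1/n$-separated. It consists of groups of at most two points, at mutual distance at least $2\delta_j$, and $\alpha_j$ is constant on each group. An arc $I$ meeting two groups contains at most $2|I|/\delta_j$ points of $F_j$. Hence $\#F_j/n\to0$ and $\omega_n(\alpha_j;F_j)\to0$.

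Lemma 4 gives an admissible sequence with $\operatorname{Re}G_j=1+o(1)$ on $F_j$. Since $\operatorname{Lip}(a_j)=o(n)$, the same holds at the omitted partners and on $[0,x_{4^{j+1}}]$. So $\operatorname{Re}G_j\to1$ uniformly on $E'$, and Theorem 1 applies.

*The set $E$ is not uniformly universal for $C(\mathbb T)$.* Let $(n_j,a_j)$ be admissible. Comparing means over successively doubled arcs, from length $1/n_j$ up to $\mathbb T$, gives
$$\|a_j\|\le C\|a_j\|_*\log n_j+\operatorname{Lip}(a_j)/n_j=o(\log n_j).$$
Choose $k=k(j)$ with $d_{k+1}<\pi/n_j\le d_k$. Since $\sqrt k\sim\log n_j$ and $d_k/d_{k+1}=1+O(k^{-1/2})$, we have $n_jd_k=\pi+O(1/\log n_j)$. Consequently
$$G_j(x_k)+G_j(x_k-d_k)=G_j(x_k)\big(1+e^{-in_jd_k}\big)+o(1)\to0.$$
So $\operatorname{Re}G_j$ cannot tend to $1$ uniformly on $E$, and Theorem 1 finishes the proof. ∎
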